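\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newenvironment{proof}{\par\noindent\textsc{Proof.} }{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}

\title{Near-colorings: dichotomies for bounded degree\\ and for monotone classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$(\cA,\cB)$-coloring} of a graph splits its vertices into two sets that induce members of the classes $\cA$ and $\cB$. It is a \emph{$(k,j)$-coloring} when these classes consist of the graphs with maximum degree at most $k$ and at most $j$. Montassier and Ochem showed that, for $(k,j)\ne(0,0)$, the $(k,j)$-colorability of planar graphs with girth at least $g$ is either trivial or NP-complete. We strengthen this dichotomy in two directions. First, it survives every bound $\Delta$ on the maximum degree. Second, it extends, with NP-hardness, to all pairs of classes closed under subgraphs and disjoint unions, except the pair that defines bipartite graphs. This extension holds for every $\Delta$ if $g\ge6$, and without a degree bound if $g\ge5$ or if each class misses some forest. We also construct non-colorable graphs of small degree. They show that, for $k\ge1$, $(k,0)$-colorability is NP-complete for planar graphs with maximum degree $k+2$, which is best possible.
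\end{abstract}

\section{Introduction}

In this paper, a \emph{class} is a family of graphs that contains $K_1$ and is closed under subgraphs and disjoint unions. Given classes $\cA$ and $\cB$, an \emph{$(\cA,\cB)$-coloring} of a graph gives each vertex a color $A$ or $B$, so that the vertices colored $A$ induce a graph in $\cA$ and those colored $B$ induce a graph in $\cB$. Let $\cD_k$ be the class of graphs with maximum degree at most $k$. A $(\cD_k,\cD_j)$-coloring is called a \emph{$(k,j)$-coloring}. Other much studied classes are forests, linear forests, star forests, the class $\mathcal O_k$ of graphs whose components have at most $k$ vertices, and the class $\mathcal P_k$ of linear forests in $\mathcal O_k$.

Let $\cG(g,\Delta)$ be the set of planar graphs with girth at least $g$ and maximum degree at most $\Delta$, where $\Delta=\infty$ is allowed. We say that \emph{the dichotomy holds} for $(\cA,\cB)$ on $\cG(g,\Delta)$ if either all graphs in this set are $(\cA,\cB)$-colorable, or $(\cA,\cB)$-colorability is NP-hard on it. The pair $(\cD_0,\cD_0)$, which defines bipartite graphs, is always left out.

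\paragraph{$(k,j)$-coloring and girth.}
Planar graphs are $(1,0)$-colorable when their girth is at least 11~\cite{KKZ}, and they are $(4,3)$-colorable~\cite{CYZ} and $(10,1)$-colorable~\cite{CCJS} when it is at least 5. For many pairs the girth threshold is unknown. Nevertheless, Montassier and Ochem~\cite{MO} proved the dichotomy for $(k,j)$-coloring on $\cG(g,\infty)$, for all $g$ and all $(k,j)\ne(0,0)$. Dross and Ochem~\cite{DO} obtained an analogue for $(k,0)$-coloring of planar graphs without cycles of length 3, 4 or 6.

\paragraph{$(k,j)$-coloring and maximum degree.}
By a theorem of Lov\'asz~\cite{Lov66}, every graph with maximum degree at most $k+j+1$ is $(k,j)$-colorable. Corr\^ea \emph{et al.}~\cite{CHS} showed that $(k,k)$-colorability is NP-complete on $\cG(3,2k+2)$ for $k\in\{1,2\}$. Esperet \emph{et al.}~\cite{EMOP} proved the dichotomy for $(1,0)$-coloring on every $\cG(g,\Delta)$. To our knowledge, it was not known in this generality for all pairs $(k,j)$.

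\paragraph{$(\cA,\cB)$-coloring.}
On arbitrary graphs, the problem is NP-hard for every pair of classes~\cite{Far}. On planar graphs it is NP-hard when $\cA=\cB$ is defined by forbidding one tree with at least two edges~\cite{BFKW}. Choi \emph{et al.}~\cite{CDO} proved the dichotomy for $(\mathcal O_k,\cD_0)$ and $(\mathcal P_k,\cD_0)$ on $\cG(g,\infty)$, and for $(\mathcal P_3,\cD_0)$ on $\cG(g,\Delta)$. Dross \emph{et al.}~\cite{DMP} proved it on $\cG(4,\infty)$ for partitions into a forest and a forest of bounded degree.

\medskip
Table~\ref{tab} compares these dichotomies with the ones proved here.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
pairs & girth & degree bound & reference\\ \hline
$(\cD_1,\cD_0)$, $(\mathcal P_3,\cD_0)$ & any & any & \cite{EMOP}, \cite{CDO}\\
$(\cD_k,\cD_j)$ & any & none & \cite{MO}\\
$(\mathcal O_k,\cD_0)$, $(\mathcal P_k,\cD_0)$ & any & none & \cite{CDO}\\
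forests, forests of bounded degree & $g=4$ & none & \cite{DMP}\\ \hline
$(\cD_k,\cD_j)$ & any & any & Theorem~\ref{kj}\\
all pairs & $g\ge6$ & any & Theorem~\ref{AB}.1\\
all pairs & $g\ge5$ & none & Theorem~\ref{AB}.2\\
each class misses a forest & any & none & Theorem~\ref{AB}.2\\ \hline
\end{tabular}
\caption{Dichotomies for planar graphs.}
\label{tab}
\end{table}

Our purpose is to free the theorem of Montassier and Ochem from two restrictions: that the degree of the input is unbounded, and that the two classes are of the form $\cD_k$. We begin with two examples.

\begin{claim}\label{ex}
Let $k\ge j\ge0$ and $k\ge1$.
\begin{enumerate}
\item Some graph in $\cG(3,k+2)$ is not $(k,0)$-colorable.
\item Some graph in $\cG(4,2k+2j+3)$ is not $(k,j)$-colorable.
\end{enumerate}
\end{claim}

\begin{theorem}\label{kj}
Fix $(k,j)\ne(0,0)$, $g\ge3$, and $\Delta\le\infty$. If some graph in $\cG(g,\Delta)$ is not $(k,j)$-colorable, then $(k,j)$-colorability is NP-complete on $\cG(g,\Delta)$.
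\end{theorem}

\begin{theorem}\label{AB}
Fix classes $(\cA,\cB)\ne(\cD_0,\cD_0)$, $g\ge3$, and $\Delta\le\infty$. The dichotomy holds for $(\cA,\cB)$ on $\cG(g,\Delta)$ in each of the following cases:
\begin{enumerate}
\item $g\ge6$;
\item $\Delta=\infty$, and either $g\ge5$ or neither class contains all forests.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{MO} is the case $\Delta=\infty$ of Theorem~\ref{kj}. Theorem~\ref{AB}.2 also contains it, together with the results of~\cite{CDO} on $\cG(g,\infty)$. It does not contain the result of~\cite{DMP}. Combining the theorems with Claim~\ref{ex} and the theorem of Lov\'asz gives unconditional statements.

\begin{corollary}
Let $k\ge j\ge0$ and $k\ge1$.
\begin{enumerate}
\item On $\cG(3,\Delta)$, $(k,0)$-colorability is trivial if $\Delta\le k+1$ and NP-complete if $\Delta\ge k+2$.
\item On $\cG(4,2k+2j+3)$, $(k,j)$-colorability is NP-complete.
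\end{enumerate}
\end{corollary}

Theorem~\ref{AB} needs some hypothesis, unless $\mathrm P=\mathrm{NP}$. Indeed, $K_4$ is the only connected subcubic graph with no partition into an independent set and a forest~\cite{CL}, and the forest is linear if the independent set is maximal. So the pair formed by linear forests and $\cD_0$ gives a non-trivial polynomial problem on $\cG(3,3)$. We leave the following open.

\begin{question}{\ }
\begin{enumerate}
\item Does Theorem~\ref{AB}.1 hold for $g=5$?
\item For $j\ge1$, what is the least $\Delta$ such that $\cG(3,\Delta)$ contains a non-$(k,j)$-colorable graph?
\end{enumerate}
\end{question}

As in~\cite{EMOP,MO,DMP}, our gadgets are cut out of a minimal non-colorable graph. Three further devices come from~\cite{MO}: forcing equal colors with many common neighbors, lowering the allowed degree of a vertex with pendant gadgets, and deleting a vertex of degree 2. Our reductions start from the satisfiability problem used in~\cite{CDO} and from hypergraph 2-coloring. The main new steps are Lemma~\ref{load}, which needs neither a vertex of degree 2 nor any room above the bound of Lov\'asz, and the induction on classes in Section~\ref{sinf}.

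Claim~\ref{ex} is proved in Sections~\ref{sk0} and~\ref{sg4}. Section~\ref{sred} contains two reductions shared by all the hardness proofs. Theorem~\ref{kj} is proved in Section~\ref{skj}, and the two parts of Theorem~\ref{AB} in Sections~\ref{s6} and~\ref{sinf}.

\paragraph{Notations.}
We write $\cG$ for $\cG(g,\Delta)$ and \emph{coloring} for $(\cA,\cB)$-coloring. If $X$ is a color, then $\bar X$ is the other color and $\cX$ is the class of $X$. Given a coloring, a vertex is \emph{clean} if no neighbor has its color. It is \emph{saturated} if attaching a new pendant neighbor of its color does not give a coloring. A coloring restricts to every subgraph. Hence, if a vertex is saturated in a subgraph, then its neighbors outside that subgraph have the other color. Conversely, an assignment of colors is a coloring as soon as each monochromatic component belongs to the class of its color. In particular, colorings can be glued along bichromatic edges, and at a vertex that is clean in all the glued parts but one. A \emph{minimal} graph is a non-colorable graph whose proper subgraphs are colorable.

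\section{A non-$(k,0)$-colorable planar graph with maximum degree $k+2$}
\label{sk0}

In a $(k,j)$-coloring, two vertices with $k+j+1$ common neighbors have the same color. Otherwise at most $k$ of these neighbors could be colored $A$ and at most $j$ could be colored $B$. Thus, in a $(k,0)$-coloring, two adjacent vertices with $k+1$ common neighbors are both colored $A$.

Take an edge $xy$ and common neighbors $m_1,\dots,m_{k+1}$ of $x$ and $y$, drawn in this order. For each $i\ge1$ with $2i\le k+1$, add inside the face $x\,m_{2i-1}\,y\,m_{2i}$ the edge $m_{2i-1}m_{2i}$ and $k-1$ new common neighbors of $m_{2i-1}$ and $m_{2i}$. The result is planar and has maximum degree $k+2$. The adjacent vertices $m_{2i-1}$ and $m_{2i}$ have $k+1$ common neighbors, counting $x$ and $y$. So a $(k,0)$-coloring would give color $A$ to $x$, to $y$, and to at least $k$ of the $m_i$. Then $x$ has $k+1$ neighbors of its color, a contradiction.

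Observe that this graph is connected, and has a vertex of degree 2 when $k\ge2$.

\section{A non-$(k,j)$-colorable planar graph with girth 4 and small degree}
\label{sg4}

This is a variant of the example with girth 4 in~\cite{MO}. Take a star with center $v_0$ and leaves $v_1,\dots,v_{k+1}$, and one more vertex $w$. Give $k+j+1$ new common neighbors to every two consecutive terms of the sequence $v_0,w,v_1,\dots,v_{k+1}$. This graph is planar and triangle-free, with maximum degree at most $2(k+j+1)+1$. In a $(k,j)$-coloring all terms of the sequence would have the same color. The star would then be monochromatic, which is impossible since $k\ge j$.

\section{NP-hardness from sources and wires}
\label{sred}

From now on we assume $K_2\in\cA$, exchanging the classes if needed. A rooted graph in $\cG$ is \emph{$X$-forcing} if it is colorable and its root is colored $X$ in every coloring. It is an \emph{$X$-source} if, in addition, the root is clean in some coloring and has degree at most 1 when $\Delta<\infty$.

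A \emph{wire} is a graph $W\in\cG$ with two \emph{terminals} $p$ and $q$ such that:
\begin{itemize}
\item $W+pq$ is planar, $p$ and $q$ are at distance at least $g$, and they have degree 1 when $\Delta<\infty$;
\item $p$ and $q$ have distinct colors in every coloring;
\item both ways of giving them distinct colors extend to colorings in which $p$ and $q$ are clean.
\end{itemize}

Both reductions use the following hypothesis.
\begin{quote}
(T) We have $\Delta\ge3$, and there are trees $T_A\notin\cA$ and $T_B\notin\cB$ with maximum degree at most $\Delta-1$, one of which has maximum degree at most $\Delta-2$.
\end{quote}
Passing to subtrees, we assume that every proper subgraph of $T_X$ is in $\cX$. Note that $T_A$ has at least three vertices.

\begin{lemma}\label{source}
If (T) holds and $\cG$ contains an $A$-source and a $B$-source, then colorability is NP-hard on $\cG$.
\end{lemma}

\begin{proof}
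Satisfiability is NP-complete for formulas with a planar incidence graph in which every clause has two or three literals and every variable occurs twice positively and once negatively~\cite{DJPSY}. We reduce from this problem.

To \emph{pin} a vertex to $X$ is to identify it with the root of a new $X$-source. An \emph{$X$-piece} is a tree in which some vertices are \emph{ports} and all others are pinned to $X$. It \emph{accepts} an assignment of colors to its ports if the vertices of the tree colored $X$ induce a graph in $\cX$ and those colored $\bar X$ are independent. We use three kinds of pieces.
\begin{itemize}
\item The \emph{$X$-link} is the $X$-piece $T_X$ with two leaves as ports. They cannot both be colored $X$, and distinct colors are accepted. The $A$-link also accepts two ports colored $B$, since the leaves of $T_A$ are not adjacent.
\item The \emph{clause piece} is the $A$-piece $T_A$ with one port for each literal of the clause. The ports cannot all be colored $A$. Every assignment with exactly one $B$ is accepted.
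\item Let $Z$ be a color such that $T_Z$ has maximum degree at most $\Delta-2$. Let $b$ be a leaf of $T_Z$, with neighbor $z$, and attach a new leaf $b'$ to $z$. The \emph{variable piece} is the resulting $Z$-piece with ports $z,b,b'$. If $z$ is colored $Z$, then neither $b$ nor $b'$ is. The assignments $(Z,\bar Z,\bar Z)$ and $(\bar Z,Z,Z)$ to $(z,b,b')$ are accepted. The port $z$ serves the negative occurrence, and $b,b'$ serve the positive ones.
\end{itemize}

Fix $m\ge g$, odd if $Z=A$ and even if $Z=B$. Take a piece for every clause and every variable. For each occurrence, join its clause port $p_0$ to its variable port $p_m$ by a chain of $m$ links. The $i$-th link has ports $p_{i-1}$ and $p_i$, and it is a $B$-link for odd $i$ and an $A$-link for even $i$. The last link is thus a $\bar Z$-link, and every port lies in exactly one $A$-piece and one $B$-piece.

The resulting graph is planar, since vertices of degree at most 3 in the incidence graph were replaced by trees. A cycle that is not inside a source traverses a whole chain, so the girth is at least $g$. Every vertex of a piece has degree at most $\Delta-1$ in the tree of that piece, and gains at most one more edge from a source or a link. Hence the graph is in $\cG$.

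Given a coloring, declare a variable false exactly when its port $z$ is colored $Z$. Every clause has a port $p_0$ colored $B$. Its chain is then colored $B,A,B,\dots$ on $p_0,p_1,p_2,\dots$, so $p_m$ is colored $Z$. The corresponding literal is therefore true.

Conversely, given a satisfying assignment, select one true literal in each clause. Color $p_0,\dots,p_m$ with
\[
\begin{array}{ll}
B,A,B,A,B,\dots & \text{for a selected literal,}\\
A,B,B,A,B,\dots & \text{for any other true literal,}\\
A,B,A,B,A,\dots & \text{for a false literal,}
\end{array}
\]
alternating from $p_2$ on. Then $p_m$ is colored $Z$ exactly for the true literals, and every piece accepts. Color each source so that its root is clean. Every monochromatic component of color $X$ now lies in a source or in the tree of an $X$-piece, so we have a coloring.
\end{proof}

\begin{lemma}\label{wire}
If (T) holds and $\cG$ contains a wire, then colorability is NP-hard on $\cG$.
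\end{lemma}

\begin{proof}
A \emph{network} is a planar multigraph with three kinds of edges: ordinary edges, which form a forest, \emph{equalities}, and \emph{inequalities}. A \emph{solution} is a coloring of the spanning forest of ordinary edges that respects all equalities and inequalities. We \emph{realize} a network by replacing every inequality with a wire and every equality with two wires in series. The colorings of the realization restrict to solutions, and every solution extends to a coloring in which each terminal is clean within its wire. The realization is planar. Its girth is at least $g$, since a cycle not contained in a wire traverses one. A vertex on no ordinary edge can first be expanded into a subcubic tree of equalities. So the realization is in $\cG$ provided the ends of ordinary edges have degree at most $\Delta$ in the network.

By (T), there is a tree $T\notin\cA\cap\cB$ with maximum degree at most $\Delta-2$ whose proper subgraphs are all in $\cA\cap\cB$.

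Suppose first that $T$ belongs to one of the classes, say $\cX$. Join a new vertex $z$ to all vertices of $T$ by equalities. This network has a solution, and every solution colors $z$ with $X$. Joining $z$ to a new root by an equality or by an inequality, and realizing, gives an $X$-source or an $\bar X$-source. Lemma~\ref{source} applies.

Suppose now that $T$ is in neither class. Then $T$ has at least three vertices, and its colorings are exactly the non-constant assignments. Let $a$ and $b$ be leaves of $T$. Draw the path from $a$ to $b$ horizontally, with the rest of $T$ above it. Place a vertex $z$ above $T$ and join it by equalities to all vertices of $T-\{a,b\}$. Place a vertex $z'$ below $T$ and join it by an equality to one inner vertex of the path. The outer face of this network $M$ meets $a,z,b,z'$ in this order. An assignment to these four vertices extends to a solution if and only if $z$ and $z'$ have the same color and $a,z,b$ do not all have the same color.

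Draw two copies of $M$, with $M_1$ above $M_2$, and join $z'_1$ to $z_2$ by an equality. On the left, join a new vertex $\alpha$ to $a_1$ by an equality and to $a_2$ by an inequality. On the right, join a new vertex $\beta$ to $b_1$ by an inequality and to $b_2$ by an equality. If $\alpha$ and $\beta$ have distinct colors, then $a_1,b_1$ share one color and $a_2,b_2$ share the other, which leaves no color for $z_1$. If $\alpha$ and $\beta$ have the same color, then $a_i$ and $b_i$ differ for $i=1,2$, and $z_1$ may take either color. So this network expresses exactly that $\alpha$ agrees with $\beta$ and $z_1$ agrees with $z'_2$. As $\alpha,z_1,\beta,z'_2$ appear in this order on its outer face, it lets two equalities cross.

Deciding whether a 3-uniform hypergraph has a 2-coloring with no monochromatic hyperedge is NP-complete~\cite{Lov73}. Given such a hypergraph, keep its vertices and, for each hyperedge, join its three vertices by equalities to the vertices $a,z,b$ of a new copy of $M$. Draw these equalities with polynomially many crossings, and replace each crossing by the network above. Each vertex of a copy of $T$ meets at most two non-ordinary edges. So the realization is in $\cG$, and it is colorable if and only if the hypergraph is 2-colorable.
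\end{proof}

Sources and wires will be extracted from minimal graphs, using the following facts.

\begin{lemma}\label{edge}
Let $uv$ be an edge of a minimal graph $G\in\cG$ and let $H=G-uv$. In every coloring of $H$, the vertices $u$ and $v$ have the same color, and if one of them is clean then the other is saturated. For $(k,j)$-colorings, at least one of them is always saturated.
\end{lemma}

\begin{proof}
If any of these statements failed, the coloring of $H$ would be a coloring of $G$.
\end{proof}

We write $H_i$ for a copy of $H$, and $u_i,v_i$ for its copies of $u,v$. Since $G$ is planar, replacing an edge $u_iv_i$ of a planar graph by $H_i$ preserves planarity. Moreover, $u$ and $v$ are at distance at least $g-1$ in $H$.

\section{NP-completeness of $(k,j)$-colorings with bounded degree}
\label{skj}

We prove Theorem~\ref{kj}. Let $k\ge j$, $k\ge1$, and put $d_A=k$ and $d_B=j$. The problem is clearly in NP. Assume that $\cG$ contains a non-colorable graph. Then $\Delta\ge k+j+2$ by the theorem of Lov\'asz, so (T) holds with the stars $K_{1,k+1}$ and $K_{1,j+1}$.

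A \emph{saturator} is a rooted graph in $\cG$ whose root has degree at most $\Delta-2$, can receive either color, and is saturated in every coloring. Take a path $pz_1\cdots z_{2g}q$ and identify each $z_i$ with the root of a new saturator. In every coloring all edges of the path are bichromatic, and both alternating assignments extend. This is a wire. By Lemma~\ref{wire}, it therefore suffices to find a saturator.

Call a forcing graph \emph{usable} if its root has degree less than $\Delta$.

\begin{lemma}\label{force}
If $\cG$ contains a usable forcing graph, then it contains a saturator.
\end{lemma}

\begin{proof}
Join a new root to the roots of $d_X+1$ copies of a usable $X$-forcing graph. The result is $\bar X$-forcing, its root is clean, and it is usable since $d_X+1<\Delta$. Applying this twice gives, for each color $X$, a usable $X$-forcing graph $R_X$ with a clean root. Now join a new root to the roots of $k$ copies of $R_A$ and $j$ copies of $R_B$. The new root has degree $k+j\le\Delta-2$, can receive either color, and is always saturated.
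\end{proof}

The next lemma disposes of regular minimal graphs.

\begin{lemma}\label{reg}
The set $\cG$ contains a usable forcing graph, or a minimal graph with a vertex of degree less than $\Delta$.
\end{lemma}

\begin{proof}
Let $G\in\cG$ be minimal. We may assume that $G$ is $\Delta$-regular. By Euler's formula, either $\Delta=3$ and $g\le5$, or $\Delta\in\{4,5\}$ and $g=3$. In particular, $k+j\le3$.

It is enough to find a connected graph $K\in\cG$, a vertex $r$ of degree less than $\Delta$, and a color that $r$ never receives. Indeed, if $K$ is colorable, then it is a usable forcing graph. Otherwise it contains a minimal graph, and $K$ has no $\Delta$-regular subgraph because it is connected and not $\Delta$-regular.
\begin{itemize}
\item Pairs $(2,0)$ and $(3,0)$. Here $g=3$, and we take the graph of Section~\ref{sk0}.

\item Pair $(1,1)$. Here $g=3$, and we take the wheel with four spokes, with $r$ on the rim. At most one rim vertex could have the color of the hub, and three others would form a monochromatic path. So this graph is not colorable.

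\item Pair $(2,1)$. Here $g=3$ and $\Delta=5$. Let $K$ be the icosahedron minus an edge $rr'$. Suppose that a coloring of $K$ gives color $B$ to $r$, and let $n_X$ vertices have color $X$. Each of the 20 faces of the icosahedron has at most two bichromatic edges, so the icosahedron has at most 20 such edges. Every vertex colored $A$ meets at least three of them. Every vertex colored $B$ meets at least four, except that $r$ and $r'$ may meet only three. Thus $3n_A\le20$ and $4n_B-2\le20$, which gives $n_A+n_B\le11$, a contradiction.

\item Pair $(1,0)$. Here $g\le5$. Let $H=G-uv$ for some edge $uv$. Form $K$ from a 5-cycle $rx_1y_1x_2y_2$ and two copies $H_1,H_2$ by adding the edges $x_iu_i$ and $y_iv_i$. Then $K\in\cG$. If $x_i$ is colored $A$, then so is $y_i$ or $u_i$, since otherwise the edge $y_iv_i$ would have both ends colored $B$ by Lemma~\ref{edge}. Likewise, if $y_i$ is colored $A$, then so is $x_i$ or $v_i$. Suppose that $r$ is colored $A$. Then $x_1,y_1,x_2,y_2$ are successively forced to be $B,A,B,A$, and $y_2$ has two neighbors $r$ and $v_2$ colored $A$. So $r$ is never colored $A$.
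\end{itemize}
\end{proof}

\begin{lemma}\label{load}
The set $\cG$ contains a saturator.
\end{lemma}

\begin{proof}
By Lemmas~\ref{force} and~\ref{reg}, we may assume that there is no usable forcing graph and that some minimal graph $G\in\cG$ has a vertex $v$ of degree less than $\Delta$. Let $u$ be a neighbor of $v$ and let $H=G-uv$. Since $H$ rooted at $u$ is not forcing, the common color of $u$ and $v$ can be either color.

Let $n=k+j+1$. We build a graph $L$ from copies $H_1,\dots,H_n$ and three new vertices $x,y,s$. Add the edges $xu_i$ and $yv_i$ for $1\le i\le n$, and the edges $sx$ and $sv_1$. The graph $L$ is planar and has girth at least $g$. The vertex $x$ has degree $k+j+2\le\Delta$, the vertex $y$ has degree $k+j+1$, and $v_1$ has degree $\deg_G(v)+1\le\Delta$. So $L\in\cG$.

Consider a coloring of $L$. If $x$ and $y$ had distinct colors, then at most $k$ of the pairs $u_i,v_i$ could be colored $A$ and at most $j$ could be colored $B$. Hence $x$ and $y$ have the same color. One of $u_1,v_1$ is saturated in $H_1$, so both have the color opposite to that of $x$ and $y$. The two neighbors $x$ and $v_1$ of $s$ therefore have distinct colors, and
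\begin{center}
$s$ has exactly one neighbor of its color in every coloring of $L$.
\end{center}
Moreover, $s$ can receive any color $X$ with $d_X\ge1$: give color $X$ to $s,x,y$, and color each $H_i$ so that $u_i$ and $v_i$ get $\bar X$.

If $k>j$, identify the vertices $s$ of $j+1$ copies of $L$ into a root. This root can be colored $A$ but not $B$, and its degree is $2j+2\le k+j+1<\Delta$. This is a usable forcing graph, contrary to our assumption. So $k=j$. Identifying the vertices $s$ of $k$ copies of $L$ now gives a root of degree $2k\le\Delta-2$ that can receive either color and is always saturated.
\end{proof}

This proves Theorem~\ref{kj}.

\section{NP-hardness of $(\cA,\cB)$-colorings with girth at least 6}
\label{s6}

We prove Theorem~\ref{AB}.1. Assume that $g\ge6$ and that $\cG$ contains a minimal graph $G$. Paths and cycles are $(1,0)$-colorable, so $\Delta\ge3$. We first check (T).

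Borodin and Glebov~\cite{BG} proved that the vertices of a planar graph with girth at least 5 can be partitioned into an independent set and a set inducing a forest. Apply this to $G$ and enlarge the independent set to a maximal one. The remaining forest has maximum degree at most $\Delta-1$. Since $G$ is not colorable, this forest is in neither class, so each class misses one of its components. This gives $T_A$ and $T_B$, and (T) follows if $\Delta=\infty$.

Let $\Delta<\infty$. By Euler's formula, $G$ is 2-degenerate, so it has a partition into two induced forests. Choose one with the fewest edges inside the parts. A vertex with at least $\Delta-1\ge2$ neighbors in its part has at most one in the other part, and moving it would give a better partition. So both forests have maximum degree at most $\Delta-2$. As $G$ is not colorable, one of the classes misses a tree with maximum degree at most $\Delta-2$, and (T) holds.

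A vertex with at most one neighbor can always be colored so that it is clean. Hence $G$ has minimum degree 2. Let $x$ be a vertex of degree 2, with neighbors $u$ and $v$. No coloring of $G-x$ extends to $x$, so in each of them $u$ and $v$ have distinct colors and are both saturated. Add to $G-x$ a pendant neighbor $p$ of $u$ and a pendant neighbor $q$ of $v$. The resulting graph $W$ is in $\cG$ and is colorable. In all its colorings, $p$ and $q$ are clean and have distinct colors. They are at distance at least $g$, and $W+pq$ is planar.

If $p$ can receive both colors, then $W$ is a wire. Otherwise, rooting $W$ at $p$ and at $q$ gives sources of both colors. We conclude by Lemma~\ref{wire} or Lemma~\ref{source}.

\section{NP-hardness of $(\cA,\cB)$-colorings with unbounded degree}
\label{sinf}

We prove Theorem~\ref{AB}.2, so $\Delta=\infty$. If $g\ge5$ and one class contains all forests, then all graphs in $\cG$ are colorable by the theorem of Borodin and Glebov. It thus suffices to treat, for every $g\ge3$, the pairs in which neither class contains all forests. Such pairs satisfy (T).

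Let $C_0=K_1$, and obtain $C_{t+1}$ from $C_t$ by attaching a pendant neighbor to every vertex. Every tree is a subgraph of some $C_t$. So for each of our classes $\cX$ there is a largest integer $h(\cX)$ with $C_{h(\cX)}\in\cX$. Suppose that the dichotomy fails for such a pair $(\cA,\cB)\ne(\cD_0,\cD_0)$, and choose it with $h(\cA)+h(\cB)$ minimum. Then $\cG$ contains a minimal graph $G$, and colorability is not NP-hard on $\cG$.

By Lemma~\ref{wire} there is no wire. There is no source either. Indeed, given an $X$-source, pin all vertices of $T_X$ but one to $X$. The last vertex is then the root of an $\bar X$-source, contradicting Lemma~\ref{source}.

All rooted graphs below are in $\cG$. Given a rooted graph $R$ and a graph $F$, let $F*R$ be obtained by identifying every vertex of $F$ with the root of its own copy of $R$. We say that $R$ is
\begin{itemize}
\item \emph{flexible} if its root can receive either color;
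\item \emph{$X$-heavy} if it has no coloring in which the root is clean and colored $X$;
\item \emph{rigid} if it is flexible and the two roots in $K_2*R$ have distinct colors in every coloring.
\end{itemize}

\begin{lemma}\label{rigid}
If $R$ is flexible and $X$-heavy for some color $X$, then $R$ is rigid.
\end{lemma}

\begin{proof}
Let $\cA^R$ consist of the graphs $F$ such that $F*R$ has a coloring with all vertices of $F$ colored $A$. Define $\cB^R$ in the same way. These families contain $K_1$ because $R$ is flexible, and they are closed under subgraphs and disjoint unions. So they are classes, contained in $\cA$ and $\cB$ respectively. In particular, $G$ is not $(\cA^R,\cB^R)$-colorable.

An assignment of colors to $F$ extends to a coloring of $F*R$ if and only if it is an $(\cA^R,\cB^R)$-coloring of $F$, because the bichromatic edges of $F$ impose no condition. Also, $F*R\in\cG$ whenever $F\in\cG$. Hence $(\cA^R,\cB^R)$-colorability reduces to $(\cA,\cB)$-colorability on $\cG$, and is not NP-hard there.

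Since $R$ is $X$-heavy, $C_t\in\cX^R$ implies $C_{t+1}\in\cX$. Therefore $h(\cA^R)+h(\cB^R)<h(\cA)+h(\cB)$. By the choice of $(\cA,\cB)$, we must have $\cA^R=\cB^R=\cD_0$. This says that $R$ is rigid.
\end{proof}

Fix an integer $N$ at least as large as the orders of $T_A$ and $T_B$. Let $U_t$ be the complete $N$-ary rooted tree of height $t$. The \emph{depth} of a colorable rooted graph is the largest $t$ such that, in every coloring, its root is the root of a monochromatic copy of $U_t$. As $U_N$ contains $T_A$ and $T_B$, every depth is less than $N$. We will reach a contradiction by increasing the depth.

\begin{lemma}\label{plus}
For every rigid graph $R$, there is a colorable rooted graph $R^+$ such that, in every coloring, the root has $N$ neighbors of its own color that are the roots of disjoint copies of $R$ not containing the root of $R^+$.
\end{lemma}

\begin{proof}
Let $F$ be a path $w_1\cdots w_{4gN+1}$, and put
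\[
S=\{w_{2gi}:1\le i\le N\},\qquad S'=\{w_{2gi+1}:N<i\le2N\}.
\]
In every coloring of $F*R$ the colors alternate along $F$, so $S$ has one color and $S'$ has the other. Both possibilities occur. Let $R^+$ be obtained from $F*R$ by adding a root adjacent to $S\cup S'$. It is planar, its girth is at least $g$, and all its colorings have the required property. It remains to show that it is colorable.

Let $W$ be obtained from $F*R$ by adding a vertex $p$ adjacent to $S$ and a vertex $q$ adjacent to $S'$. Then $W\in\cG$, the graph $W+pq$ is planar, and $p$ and $q$ are at distance $2g+3$. Both ways of giving distinct colors to $p$ and $q$ extend to colorings in which they are clean. Since $W$ is not a wire, some coloring gives $p$ and $q$ the same color. One of them is then clean, so identifying them yields a coloring of $R^+$.
\end{proof}

\begin{lemma}\label{flex}
Every colorable rooted graph is flexible.
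\end{lemma}

\begin{proof}
Otherwise there are $X$-forcing graphs for some color $X$. Let $R$ be one of maximum depth $d$. Form $Q$ by joining a new root to the roots of $N$ copies of $R$. The root of $Q$ can be colored $\bar X$, and it is then clean. Since $Q$ is not a source, it is flexible. It is also $X$-heavy, hence rigid by Lemma~\ref{rigid}.

If the class of $\bar X$ contained $K_2$, then both roots in $K_2*Q$ could be colored $\bar X$, contradicting rigidity. So every vertex colored $\bar X$ is clean. The root of $Q^+$ is never clean, so $Q^+$ is $X$-forcing. In each of its colorings, the root has $N$ neighbors colored $X$ that are roots of disjoint copies of $Q$. Its depth is thus at least $d+2$, contradicting the choice of $R$.
\end{proof}

\begin{lemma}\label{heavy}
Some colorable rooted graph is $A$-heavy.
\end{lemma}

\begin{proof}
Suppose not, and let $H=G-uv$ for an edge $uv$ of $G$. Then $H$ has a coloring $c_u$ in which $u$ is clean and colored $A$, and a coloring $c_v$ in which $v$ is clean and colored $A$. By Lemma~\ref{edge}, both give color $A$ to both $u$ and $v$.

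Take the tree $T_B$ and, for each of its vertices $t$, a copy $H_t$ and the edge $tu_t$. Identify all the vertices $v_t$ into a root $r$. The resulting graph $K$ has girth at least $g$. It is planar because a tree plus a universal vertex is planar.

Choose a vertex $t_0$ of $T_B$. Give color $A$ to $t_0$ and color $B$ to the rest of $T_B$. Use $c_u$ on $H_{t_0}$ and $c_v$ on the other copies. The root is clean in all copies except possibly $H_{t_0}$. The edge $t_0u_{t_0}$ is a whole monochromatic component, and $K_2\in\cA$. Finally, $T_B-t_0\in\cB$. So $K$ is colorable.

By our assumption, $K$ then has a coloring in which $r$ is clean and colored $A$. By Lemma~\ref{edge}, every $u_t$ is colored $A$ and is saturated in $H_t$. All vertices of $T_B$ are therefore colored $B$, a contradiction.
\end{proof}

We can now finish the proof. By Lemmas~\ref{heavy}, \ref{flex}, and~\ref{rigid}, there is a rigid graph. Lemma~\ref{plus} then gives a colorable rooted graph of depth at least 1. Let $R$ be a colorable rooted graph of maximum depth $d\ge1$. Its root is never clean, so $R$ is rigid by Lemmas~\ref{flex} and~\ref{rigid}. But then $R^+$ has depth at least $d+1$. This contradiction proves Theorem~\ref{AB}.2.

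\begin{thebibliography}{99}

\bibitem{BG} O.~V. Borodin and A.~N. Glebov. On the partition of a planar graph of girth 5 into an empty and an acyclic subgraph. \emph{Diskretn. Anal. Issled. Oper. Ser. 1} 8(4) (2001), 34--53.

\bibitem{BFKW} H.~Broersma, F.~V. Fomin, J.~Kratochv\'il, and G.~J. Woeginger. Planar graph coloring avoiding monochromatic subgraphs: trees and paths make it difficult. \emph{Algorithmica} 44 (2006), 343--361.

\bibitem{CL} P.~A. Catlin and H.-J. Lai. Vertex arboricity and maximum degree. \emph{Discrete Math.} 141 (1995), 37--46.

\bibitem{CCJS} H.~Choi, I.~Choi, J.~Jeong, and G.~Suh. $(1,k)$-coloring of graphs with girth at least 5 on a surface. \emph{J. Graph Theory} 84 (2017); arXiv:1412.0344.

\bibitem{CDO} I.~Choi, F.~Dross, and P.~Ochem. Partitioning sparse graphs into an independent set and a graph with bounded size components. \emph{Discrete Math.} 343 (2020); arXiv:1905.02123.

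\bibitem{CYZ} I.~Choi, G.~Yu, and X.~Zhang. Planar graphs with girth at least 5 are $(3,4)$-colorable. \emph{Discrete Math.} 342 (2019).

\bibitem{CHS} R.~Corr\^ea, F.~Havet, and J.-S. Sereni. About a Brooks-type theorem for improper colouring. \emph{Australas. J. Combin.} 43 (2009), 219--230.

\bibitem{DJPSY} E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis. The complexity of multiterminal cuts. \emph{SIAM J. Comput.} 23 (1994), 864--894.

\bibitem{DMP} F.~Dross, M.~Montassier, and A.~Pinlou. Partitioning a triangle-free planar graph into a forest and a forest of bounded degree. \emph{European J. Combin.} 66 (2017); arXiv:1601.01523.

\bibitem{DO} F.~Dross and P.~Ochem. Vertex partitions of $(C_3,C_4,C_6)$-free planar graphs. \emph{Discrete Math.} 342 (2019); arXiv:1711.08710.

\bibitem{EMOP} L.~Esperet, M.~Montassier, P.~Ochem, and A.~Pinlou. A complexity dichotomy for the coloring of sparse graphs. \emph{J. Graph Theory} 73 (2013), 85--102.

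\bibitem{Far} A.~Farrugia. Vertex-partitioning into fixed additive induced-hereditary properties is NP-hard. \emph{Electron. J. Combin.} 11 (2004), \#R46.

\bibitem{KKZ} J.~Kim, A.~Kostochka, and X.~Zhu. Improper coloring of sparse graphs with a given girth, I: $(0,1)$-colorings of triangle-free graphs. \emph{European J. Combin.} 42 (2014), 26--48.

\bibitem{Lov66} L.~Lov\'asz. On decomposition of graphs. \emph{Studia Sci. Math. Hungar.} 1 (1966), 237--238.

\bibitem{Lov73} L.~Lov\'asz. Coverings and colorings of hypergraphs. In \emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing} (1973), 3--12.

\bibitem{MO} M.~Montassier and P.~Ochem. Near-colorings: non-colorable graphs and NP-completeness. \emph{Electron. J. Combin.} 22(1) (2015), \#P1.57; arXiv:1306.0752.

\end{thebibliography}

\end{document}
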